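# A short, self-contained proof of the Frank–Robinson local finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Robinson proved that a planar substitution with fractagonal prototiles, property (C) and Pisot length expansion admits only locally finite tilings. Their proof depends on Kenyon's rigidity theorem for planar tilings. We give a short elementary proof, under the same hypotheses, that uses neither Kenyon's theorem nor any other result about tilings.

## 1. Introduction

We use the definitions of Frank and Robinson [FR]. Fix finitely many *prototiles*, which are closed topological disks in the plane, possibly labelled. A *tile* is a copy $gP$ of a prototile $P$ under an isometry $g$. A *packing* is a set of tiles with disjoint interiors. A *patch* is a finite packing with connected union, and a *tiling* is a packing that covers the plane. A tiling is *locally finite* if it contains finitely many two-tile patches up to congruence. The two tiles may meet in a single point.

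A *substitution* $S$ with *length expansion* $\beta>1$ assigns to each prototile $P$ a patch $S(P)$ whose union is congruent to $\beta P$. A *$k$-supertile* is a congruent copy of an iterate $S^k(P)$. We write $X_S$ for the set of tilings in which every patch is part of a supertile.

An *edge* of a tile is a maximal line segment in its boundary. A tile is *fractagonal* if it has finitely many edges and is *weakly convex*: for each edge, the rest of the tile lies strictly on one side of the line through that edge. The rest of the boundary is arbitrary. The substitution has *property (C)* if the lengths of any two collinear edges in a tiling of $X_S$ have ratio in $\mathbb Q(\beta)$.

A *Pisot number* is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$.

**Theorem.** *Let $S$ be a property-(C) substitution on finitely many fractagonal prototiles, and suppose that its length expansion is a Pisot number. Then, up to congruence, only finitely many two-tile patches occur in all the tilings of $X_S$ together. In particular, every tiling in $X_S$ is locally finite.*

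The last sentence is Theorem 4.4 of [FR]. As there, $S$ need not be primitive, and tiles may occur in infinitely many orientations.

### Previous work

The theorem settles a conjecture of Danzer [D] for this class of tiles. Frettlöh [F] treated primitive polygonal substitutions with integer expansion. Frettlöh and Glazyrin [FG] treated integer expansions for polytopes in any dimension whose vertices span a lattice. The only proof of the full theorem that I know is the original one, which is still the one cited in recent work [Sa]. It has three parts.

1. It quotes Kenyon's rigidity theorem [K], the subject of a separate paper, to show that infinitely many two-tile patches can arise only along straight edges or circles.
2. It excludes circular arcs by an estimate of areas and angles.
3. It bounds the offsets between abutting edges. This uses upper and lower one-dimensional substitutions, a classification of initial segments, greedy prefix and suffix expansions, and the eigenspaces of a companion matrix.

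### What is new

The contribution is a simpler proof of the theorem, with each of the three parts replaced.

1. Two short lemmas replace Kenyon's theorem. A pigeonhole argument reduces all contacts to contacts along finitely many fixed *test arcs* (Lemma 1). An arc with no straight or circular piece can be matched in only finitely many ways (Lemma 3).
2. The test arcs also exclude circles, because finitely many arcs cannot have infinitely many radii (Lemma 2).
3. Offsets are computed by one telescoping sum over the ancestors of the two tiles (Proposition 6).

We apply (C) only to edges of the given tiling. This matters for non-primitive $S$, where a supertile containing a given pair of tiles need not occur in any tiling.

Several ideas are borrowed. Expanding an offset in powers of $\beta$ is the central idea of [FR], and such expansions go back to Dumont and Thomas [DT]. Lemma 4 is Garsia's separation lemma [G], with its usual proof. The principle that tiles slide only along lines and circles is Kenyon's. Iterating a map close to the identity, as in Lemma 3, is familiar from the rigidity theory of self-similar sets; see [BR, TC]. No result from these papers is assumed. We use only elementary plane topology, including the non-planarity of $K_{3,3}$, and the norm of an algebraic integer.

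### Conventions

Segments and arcs are nondegenerate, and a *ball* is a round disk. Fix $L,\rho>0$ such that every prototile has diameter at most $L$ and contains a closed ball of radius $\rho$.

Each tile comes with a chosen representation $gP$. The *relative position* of $gP$ and $hQ$ is $g^{-1}h$. Together with $P$ and $Q$, it determines the pair up to congruence.

We use two standard facts about closed topological disks with disjoint interiors. Note that such disks meet only along their boundaries.

**(T1)** *Three such disks have at most two common points.* Otherwise, joining an interior point of each disk to three common points, within that disk, would draw $K_{3,3}$ in the plane.

**(T2)** *If two such disks share a segment or circular arc, then it cuts a small open ball about its midpoint into two pieces, one in the interior of each disk.* Indeed, take the ball so small that it meets both boundary curves only in the shared arc. Each disk is the closure of its interior, so its interior contains one of the two pieces.

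## 2. Geometry

This section does not use the fractagonal hypothesis, property (C) or the Pisot condition.

**Lemma 1 (test arcs).** *There are an integer $N$ and finitely many "test arcs" on the boundary of each prototile, and hence of each tile, with the following property. Suppose that a packing covers the open ball $U$ of radius $2L$ about $z$, and that two of its tiles $A,B$ contain $z$. Then the packing contains a chain of distinct tiles*
$$A=T_0,\ T_1,\ \dots,\ T_n=B,\qquad n<N,$$
*in which each $T_i\cap T_{i+1}\cap U$ contains a test arc of $T_i$.*

*Proof.* Take an integer $N\ge 9L^2/\rho^2$ and put $\delta=\rho/(3N^3)$. Cut the boundary of each prototile into finitely many arcs of diameter less than $\delta/2$. These are the test arcs. Every boundary arc of diameter at least $\delta$ contains one of them.

By comparing areas, at most $N$ tiles meet $U$. Call a point of $U$ *triple* if it lies in at least three tiles. By (T1), there are fewer than $N^3$ triple points. Join a ball of radius $\rho$ in $A$ to one in $B$ by $N^3$ parallel segments spaced $3\delta$ apart. Each triple point is within $\delta$ of at most one of them. So one segment $I$ is at distance more than $\delta$ from every triple point. The closed $\delta$-neighbourhood of $I$ lies in $U$.

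Since $I$ is connected, there is a chain of distinct tiles $A=T_0,\dots,T_n=B$ in which consecutive tiles meet on $I$. Necessarily $n<N$. Start at a point of $T_i\cap T_{i+1}\cap I$ and follow $\partial T_i$ until the distance from that point first equals $\delta$. Every point of this arc lies in a second tile, because $U$ is covered, and none lies in a third. The other tiles therefore partition the arc into finitely many closed sets. By connectedness the whole arc lies in $T_{i+1}$, and it contains a test arc. ∎

**Lemma 2 (no circles).** *Two tiles of a packing never share a circular arc.*

*Proof.* Suppose that $A$ and $B$ share an arc of radius $R$ with midpoint $z$. By (T2), some ball about $z$ is covered by $A\cup B$ and meets $A\cap B$ only in this arc. Use $S^k$ to subdivide $\beta^kA$ and $\beta^kB$ into tiles.

For all large $k$, Lemma 1 applies at $\beta^kz$ and gives a chain from a tile of $\beta^kA$ to a tile of $\beta^kB$. At a step where the chain crosses from one to the other, the test arc is circular of radius $\beta^kR$. This gives infinitely many radii, but there are only finitely many test arcs up to congruence. ∎

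**Lemma 3 (rigid arcs).** *Let $Q$ be a prototile, and let $\gamma$ be an arc containing no segment and no circular arc. Then only finitely many isometries $h$ satisfy $\gamma\subset h(\partial Q)$.*

*Proof.* These isometries form a compact set. If it is infinite, it contains $h$ and a sequence $h_n\to h$ with $h_n\ne h$. Put $\Gamma=h(\partial Q)$ and $g_n=hh_n^{-1}$. Then
$$\gamma\subset\Gamma,\qquad g_n\gamma\subset\Gamma,\qquad g_n\to\mathrm{id},\qquad g_n\neq\mathrm{id}.$$
After passing to a subsequence, the $g_n$ are rotations or translations whose centres converge in $\mathbb C\cup\{\infty\}$. Here a translation has centre $\infty$. Choose $y\in\gamma$ different from this limit and from the endpoints of $\gamma$. Some closed ball $W$ about $y$, of radius $\varepsilon>0$, meets $\Gamma$ only in $\gamma$ and avoids the centre of $g_n$ for all large $n$.

The orbit $y,g_ny,g_n^2y,\dots$ advances along a line, or along a circle of radius greater than $\varepsilon$. Its steps have equal nonzero length, which tends to $0$ as $n\to\infty$. Let $\alpha_n\subset W$ be the initial piece of this path of length $\varepsilon$. Since
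$$g_n\gamma\cap W\subset\Gamma\cap W\subset\gamma,$$
the successive orbit points along $\alpha_n$ all lie in $\gamma$, by induction.

The arcs $\alpha_n$ start at $y$ and have constant curvature at most $1/\varepsilon$. So a subsequence converges to a segment or circular arc of length $\varepsilon$. This limit lies in the closed set $\gamma$, a contradiction. ∎

## 3. Straight contacts

For a finite set $D\subset\mathbb R$ containing $0$, let $\Lambda(D)$ be the set of finite sums $\sum_{j\ge0} d_j\beta^j$ with $d_j\in D$.

**Lemma 4 (Garsia).** *If $D\subset\mathbb Q(\beta)$, then the distances between distinct points of $\Lambda(D)$ have a positive lower bound.*

*Proof.* Clearing denominators, assume that $D\subset\mathbb Z[\beta]$. A nonzero difference $w=\sum c_j\beta^j$, with $c_j\in D-D$, is an algebraic integer, so its norm has modulus at least $1$. Since $\beta$ is Pisot, every embedding $\sigma\neq\mathrm{id}$ of $\mathbb Q(\beta)$ in $\mathbb C$ satisfies
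$$|\sigma w|\le\frac{\max_{c\in D-D}|\sigma c|}{1-|\sigma\beta|}=:C_\sigma .$$
Hence $|w|\ge\prod_{\sigma\ne\mathrm{id}}C_\sigma^{-1}$. ∎

We also regard a supertile as a region, namely the union of its tiles. This region is similar to a prototile, so it is fractagonal. A $(j+1)$-supertile $X$ is divided into at most $K$ $j$-supertiles, its *children*, where $K$ depends only on $S$.

A child with an edge on the real axis lies above or below the axis. Let $X^+$ and $X^-$ be the unions of these edges for the children above and below, respectively. By (T2), edges on the same side meet only at endpoints.

**Lemma 5.**

(a) *If $X$ has an edge on the axis, that edge equals $X^+$ or $X^-$, according to the side on which $X$ lies.*

(b) *If $X$ has no edge on the axis, then $X^+=X^-$.*

*Proof.* The sets $X^\pm$ are closed. Also, if finitely many closed sets cover a segment, then one of them contains a subsegment.

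(a) Say that $X$ lies above its edge $e$. Weak convexity gives $X^+\subset e$. Every subsegment of $e$ has a subsegment lying in a single child, necessarily in that child's boundary. So $X^+$ is dense in $e$, and hence equals $e$.

(b) Let $e$ be the edge on the axis of an upper child. It is covered by $\partial X$ and the other children, and $\partial X$ contains no segment of the axis. So every subsegment of $e$ has a subsegment shared with another child, which lies below by (T2). Thus $e\subset X^-$. This proves $X^+\subset X^-$, and the reverse inclusion is symmetric. ∎

**Proposition 6.** *Pairs of tiles that share a segment in a tiling of $X_S$ have finitely many relative positions.*

*Proof.* Let $A,B\in\tau\in X_S$ share a segment $s$. Choose coordinates so that $s$ lies on the real axis, with $A$ above and $B$ below. Let $a_0,b_0$ be the left endpoints of their edges on the axis. The *offset* $x=a_0-b_0$ lies in $[-L,L]$. There are finitely many prototile edges, and at most four isometries carry one given segment onto another. So it suffices to show that $x$ belongs to a finite set depending only on $S$.

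Let $E$ be the finite set of lengths of prototile edges, and let $r\in E$ be the length of the edge of $A$ on the axis. By (C), all edges of $\tau$ on the axis have length in $r\mathbb Q(\beta)$. Let $D$ be the finite set of differences $p-q$, where $p$ and $q$ are sums of at most $K$ elements of $E$. Repetitions and empty sums are allowed.

*Step 1. For every $k\ge1$ there is an expansion*
$$x=\sum_{j=0}^{m}d_j\beta^j,\qquad d_j\in D\ \text{ for all } j,\qquad d_j\in r\mathbb Q(\beta)\ \text{ for } j<k. \tag{1}$$

Take the closed ball of radius $\beta^kL$ about a point of $s$. The tiles of $\tau$ meeting it form a patch, which is part of some supertile. Within that supertile, let $A_j$ and $B_j$ be the $j$-supertiles containing $A$ and $B$. Those with $j\le k$ lie in the ball, so they consist of tiles of $\tau$.

Let $m$ be the last index with $A_m\ne B_m$. For $j\le m$, the regions $A_j$ and $B_j$ have disjoint interiors and share $s$, so each has an edge containing $s$. Call the left endpoints of these edges $a_j$ and $b_j$.

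The common parent $X=A_{m+1}=B_{m+1}$ has points on both sides of the axis, so it has no edge there. Thus $X^+=X^-$. Let $a_{m+1}=b_{m+1}$ be the left endpoint of the component of this set that contains $s$. Then
$$x=\sum_{j=0}^m\big[(a_j-a_{j+1})-(b_j-b_{j+1})\big].$$

Each of the intervals $[a_{j+1},a_j]$ and $[b_{j+1},b_j]$ is a point or is divided into at most $K$ edges of children of $A_{j+1}$ or $B_{j+1}$, respectively. This holds by Lemma 5(a) for $j<m$, and by construction for $j=m$. So the $j$th term is $d_j\beta^j$ with $d_j\in D$. If $j<k$, repeated use of Lemma 5(a) divides these edges further into edges of $\tau$, so $d_j\in r\mathbb Q(\beta)$. This proves (1).

*Step 2. The offset lies in a fixed finite set.*

Let $V\subset\mathbb R$ be the span of $E$ over $\mathbb Q(\beta)$. By (1), $x\in V$, and every $\mathbb Q(\beta)$-linear map $\varphi:V\to\mathbb Q(\beta)$ satisfies $\varphi(x)\in\Lambda(\varphi D)$.

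If $\varphi(r)=0$, then (1) even gives $\varphi(x)\in\beta^k\Lambda(\varphi D)$ for every $k$. By Lemma 4, the nonzero elements of $\Lambda(\varphi D)$ are bounded away from $0$, so $\varphi(x)=0$. Thus every linear functional vanishing at $r$ vanishes at $x$, which means that $x\in r\mathbb Q(\beta)$.

For each $r\in E$, fix once and for all a linear functional $\varphi_r$ with $\varphi_r(r)=1$. Then
$$x=r\,\varphi_r(x)\in r\Lambda(\varphi_rD)\cap[-L,L].$$
This set is finite by Lemma 4, and there are finitely many $r$. ∎

## 4. Proof of the theorem

Call a pair of distinct tiles $gP,hQ$ in a tiling of $X_S$ a *link* if they share $g\gamma$ for some test arc $\gamma$ of $P$. There are finitely many triples $(P,Q,\gamma)$. Fix one that occurs in a link.

- If $\gamma$ contains a segment, then Proposition 6 leaves finitely many possibilities for $g^{-1}h$.
- If it does not, then by Lemma 2 it contains no circular arc either. Since $\gamma\subset g^{-1}h(\partial Q)$, Lemma 3 leaves finitely many possibilities for $g^{-1}h$.

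So the relative positions of all links form a finite set $G$.

By Lemma 1, any two intersecting tiles in a tiling of $X_S$ are joined by a chain of fewer than $N$ links. Relative positions multiply along a chain, so the relative position of the two tiles is a product of fewer than $N$ elements of $G$. There are finitely many such products and finitely many prototiles. Hence there are finitely many two-tile patches up to congruence. ∎

## References

[BR] C. Bandt and H. Rao, *Topology and separation of self-similar fractals in the plane*, Nonlinearity 20 (2007), 1463–1474.

[D] L. Danzer, *Inflation species of planar tilings which are not of locally finite complexity*, Tr. Mat. Inst. Steklova 239 (2002), 118–126.

[DT] J.-M. Dumont and A. Thomas, *Systèmes de numération et fonctions fractales relatifs aux substitutions*, Theoret. Comput. Sci. 65 (1989), 153–169.

[F] D. Frettlöh, *Nichtperiodische Pflasterungen mit ganzzahligem Inflationsfaktor*, Ph.D. thesis, Dortmund, 2002.

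[FG] D. Frettlöh and A. Glazyrin, *The lonely vertex problem*, Beiträge Algebra Geom. 50 (2009), 71–79.

[FR] N. P. Frank and E. A. Robinson, Jr., *Generalized β-expansions, substitution tilings, and local finiteness*, Trans. Amer. Math. Soc. 360 (2008), 1163–1177. Numbering follows arXiv:math/0506098.

[G] A. M. Garsia, *Arithmetic properties of Bernoulli convolutions*, Trans. Amer. Math. Soc. 102 (1962), 409–432.

[K] R. Kenyon, *Rigidity of planar tilings*, Invent. Math. 107 (1992), 637–651.

[Sa] A. L. D. Say-awen, *Tilings with infinite local complexity and n-fold rotational symmetry, n ∈ {13, 17, 21}*, arXiv:2408.17082.

[TC] A. Tetenov and O. Chelkanova, *On weak separation property for self-affine Jordan arcs*, arXiv:2006.13199.
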